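# The magnetic Hopf–Rinow theorem without invariant primitives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maier and Ruscelli proved that, above Mañé's critical value, any two points of a half-Lie group are joined by a minimizing magnetic geodesic. They assume an invariant primitive, $L^2$-regularity and a weak closedness condition. We show that without any of these hypotheses the conclusion holds, with uniqueness, for a dense $G_\delta$ of endpoints. This is true on every complete Hilbert manifold. A Heisenberg group shows that exceptional endpoints do occur. If weak closedness is extended to the magnetic flux, all endpoints are reached without the first two hypotheses. We apply this to the Gelfand–Fuchs field on $\mathrm{Diff}^{H^s}_+(S^1)$. This field has no invariant primitive, yet its critical value is finite exactly when $s>2$.

## 1. Introduction

### Setting

Let $M$ be a connected Hilbert manifold of positive dimension, with a smooth strong Riemannian metric $g$, distance $d$ and length functional $\ell$. Let $\sigma$ be a smooth closed 2-form. *Magnetic geodesics* solve $g(\nabla_t\dot\gamma,\cdot)=\sigma(\dot\gamma,\cdot)$. Throughout, $\kappa>0$ is an energy, $\lambda=\sqrt{2\kappa}$ is the corresponding speed, and paths are of class $H^1$.

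If $\sigma=d\alpha$, magnetic geodesics are the solutions of the Euler–Lagrange equation of
$$S_\kappa(\gamma)=\int\Big(\tfrac12|\dot\gamma|^2-\alpha(\dot\gamma)+\kappa\Big)dt .$$
Let $\Phi_\kappa(x,y)$ be the infimum of $S_\kappa$ over paths from $x$ to $y$ of any duration. A *minimizer* is a path attaining this infimum, with $x\ne y$, considered up to time translation. It is a magnetic geodesic of energy $\kappa$. Put
$$\lambda_*(\alpha)=\sup_{\gamma\text{ nonconstant loop}}\frac{\int_\gamma\alpha}{\ell(\gamma)},\qquad c(\alpha)=\tfrac12\lambda_*(\alpha)^2\in[0,\infty].$$
By (1) below, $c(\alpha)$ is Mañé's critical value, the threshold above which all loops have nonnegative action. The function $\lambda_*$ is an extended seminorm. It vanishes on exact forms and satisfies $\lambda_*(\alpha)\le\|\alpha\|_\infty$.

If $\sigma$ is only weakly exact, one works on the universal cover with any primitive $\hat\alpha$ and writes $c_u=c(\hat\alpha)$. We state the general theorems for exact fields. They apply to weakly exact fields by passing to this cover.

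A *half-Lie group* is a topological group and a manifold with smooth right translations. A strong right-invariant metric on it is complete [BHM, Theorem 7.7].

### Previous results

On closed manifolds, connectivity above the critical value is due to Contreras [C] and Merry [Me]. For $\sigma=0$ on complete Hilbert manifolds, Atkin [A] showed that connectivity can fail, and Ekeland [E] showed that it holds generically.

Now let $(G,g,\sigma)$ be a right-invariant magnetic system on a half-Lie group with universal cover $\hat G$. Consider three hypotheses.

* **(H1)** The lift of $\sigma$ to $\hat G$ has a right-invariant primitive.
* **(H2)** $\hat G$ is $L^2$-regular: each $\xi\in L^2([0,1],T_e\hat G)$ is the right logarithmic derivative of a unique path $\operatorname{Evol}(\xi)$ starting at $e$.
* **(H3)** For each $x$, the set of $\xi$ with $\operatorname{Evol}(\xi)(1)=x$ is weakly closed.

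Bauer, Harms and Michor [BHM] obtained minimizing geodesics on groups satisfying (H2) and (H3). Hypotheses of this form are also used in [BM].

Under (H1)–(H3), the main theorem of Maier and Ruscelli [MR1, Theorem 4.1] gives minimizers between all points for $\kappa>c_{\rm inv}$. Here $c_{\rm inv}\ge c_u$ is the infimum of $\frac12\|\hat\alpha\|_\infty^2$ over *invariant* primitives. Their later work on invariant Tonelli Lagrangians [MR2, §1.1] lowers the threshold to $c_u$. For magnetic systems it still needs (H1)–(H3). This is the best previous result that I know of. In [MR1, Remark 1.3], hypothesis (H1) is described as "most likely necessary".

### New results

The first theorem removes all three hypotheses, and the group structure too.

**Theorem A.** *Let $(M,g)$ be complete, let $\alpha$ be any smooth 1-form, and let $\kappa>c(\alpha)$.*

1. *The function $\Phi_\kappa(x,y)+\Phi_\kappa(y,x)$ is a complete metric, bi-Lipschitz equivalent to $d$. All magnetic geodesics are defined on $\mathbb R$.*
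2. *For every $x$ there is a dense $G_\delta$ of points $y$ such that exactly one minimizer runs from $x$ to $y$.*

*For $\kappa<c(\alpha)$ there are no minimizers.*

Exceptional endpoints cannot be avoided, even on a Lie group and even if minimality is not required.

**Theorem B.** *There are a contractible, two-step nilpotent, $L^2$-regular Hilbert Lie group with a strong right-invariant metric, a non-closed right-invariant 1-form $\vartheta$, and a point $y$ with the following property. For every $b\ge0$, no magnetic geodesic of $b\,d\vartheta$, of any energy, runs from $e$ to $y$.*

Thus (H3) cannot be deleted from [MR1] or [MR2]. The case $b=0$ shows that it cannot be deleted from [BHM] either.

To reach all endpoints we use the following condition, in which $\delta\gamma\in L^2([0,1],T_eG)$ is the right logarithmic derivative.

* **(W)** If $\gamma_n:[0,1]\to G$ run from $x$ to $y$ and $\delta\gamma_n\rightharpoonup\xi$, then some path $\gamma$ from $x$ to $y$ satisfies $\delta\gamma=\xi$ and, along a subsequence, $\int_{\gamma_n}\alpha\to\int_\gamma\alpha$.

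For invariant $\alpha$, conditions (H2) and (H3) imply (W). Indeed, take $\gamma=\operatorname{Evol}(\xi)x$ and use $\int_\gamma\alpha=\int_0^1\alpha_e(\delta\gamma)\,dt$. So the next theorem contains the magnetic connectivity theorems of [MR1] and [MR2].

**Theorem C.** *Let $G$ be a connected half-Lie group with a strong right-invariant metric. Let $\alpha$ be a smooth 1-form satisfying (W), not necessarily invariant or bounded. Let $x\neq y$.*

1. *For every $\kappa>c(\alpha)$ there is a minimizer from $x$ to $y$.*
2. *Even if $c(\alpha)=\infty$, there is $\kappa_0(x,y)<\infty$ such that magnetic geodesics of every energy $\kappa>\kappa_0(x,y)$ run from $x$ to $y$.*

The main application is to circle diffeomorphisms. For $2\pi$-periodic functions write
$$\langle f\rangle=\frac1{2\pi}\int_0^{2\pi}f\,dx,\qquad \|u\|_s^2=\sum_{k\in\mathbb Z}(1+k^2)^s|\hat u_k|^2 .$$
For $s>3/2$ let
$$\mathcal D^s=\{\phi=\mathrm{id}+f:\ f\in H^s(\mathbb R/2\pi\mathbb Z),\ \phi'>0\}.$$
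This convex set is the universal cover of $\mathrm{Diff}_+^{H^s}(S^1)$. It is a half-Lie group, and $|u\circ\phi|_\phi=\|u\|_s$ defines a smooth strong right-invariant metric [BBCEK]. Consider the right-invariant fields
$$\sigma_{a,b}(u\circ\phi,v\circ\phi)=a\langle u''v'\rangle+2b\langle u'v\rangle .$$
The first term is the Gelfand–Fuchs cocycle, understood as an $H^{-1/2}$–$H^{1/2}$ pairing. Formally, the Eulerian equation of motion is
$$m_t+um_x+2u_xm=2bu_x-au_{xxx},\qquad m=(1-\partial_x^2)^su .$$
It is the $H^s$ analogue of the KdV and dispersive Camassa–Holm equations.

**Theorem D.** *Let $s>3/2$ and $K=\sum_{k\in\mathbb Z}(1+k^2)^{-s}$.*

1. *Each $\sigma_{a,b}$ has a primitive on $\mathcal D^s$ satisfying (W). In particular, for $\kappa>c_u$ any two distinct points are joined by a minimizer.*
2. *If $a=0$, then $c_{\rm inv}=b^2/2$, whereas $c_u=\frac{b^2}{2}\,(1-1/K)$.*
3. *If $a\ne0$, there is no invariant primitive, so $c_{\rm inv}=\infty$. Nevertheless, $c_u<\infty$ if and only if $s>2$, and in that case*
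$$\sqrt{2c_u}\le |a|\sqrt{\frac{6}{1-4^{2-s}}}+\Big|b+\frac a2\Big|\sqrt{1-\frac1K}.$$

For $a\neq0$ and $s>2$, the full magnetic Hopf–Rinow theorem therefore holds above an explicit finite energy although (H1) fails. For $a=0$, connectivity above $c_u$ is in [MR2], and what is new is the exact value. Note that $1-1/K\to0$ as $s\to\infty$.

I do not know whether the flux clause in (W) follows from (H2), (H3) and $c_u<\infty$ for every invariant field. I add nothing to the statement in [MR1] about the subgroups of $C^\ell$ elements, which does not involve a critical value.

## 2. Proof of Theorem A

### Elementary facts

Write $S=S_\kappa$, $\Phi=\Phi_\kappa$ and $A(\gamma)=\lambda\ell(\gamma)-\int_\gamma\alpha$. Then
$$S(\gamma)-A(\gamma)=\tfrac12\int(|\dot\gamma|-\lambda)^2dt. \tag{1}$$
Every nonconstant path can be reparametrized with speed $\lambda$ without changing $A$. Hence $\Phi=\inf A$, and minimizers have speed $\lambda$. A Lipschitz local minimum of $S$ with fixed endpoints and duration satisfies the integrated Euler–Lagrange equation in charts. Since $g$ is strong, it is then a smooth magnetic geodesic.

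If $\lambda<\lambda_*$, some loop has $A<0$. Iterating it gives $\Phi\equiv-\infty$, so there are no minimizers.

From now on let $\lambda>\lambda_*$. If $\gamma$ runs from $x$ to $y$ and $\beta$ runs back, then
$$A(\gamma)+A(\beta)\ge(\lambda-\lambda_*)\big(\ell(\gamma)+\ell(\beta)\big). \tag{2}$$
Thus $\Phi$ is finite, $\Phi(x,x)=0$, and minimizing sequences have bounded length. The triangle inequality for $\Phi$ and the local boundedness of $\alpha$ show that $\Phi$ is continuous. Using (2) for the lower bound, and a path and its reverse for the upper bound, we get
$$2(\lambda-\lambda_*)\,d(x,y)\le\Phi(x,y)+\Phi(y,x)\le2\lambda\, d(x,y).$$

A magnetic geodesic has constant speed, so it converges at any finite end of its interval of definition. In a chart near the limit point its second derivative is bounded. Its velocity therefore converges too, and the solution extends. This proves part 1.

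### Points where the potential is touched from below

The strategy for part 2 follows Ekeland [E]: first-order information on the distance function at the endpoint replaces compactness.

Fix $x$ and put $f=\Phi(x,\cdot)$. For a path $\beta$ from $q$ to $q'$, define its *excess*
$$\mathcal E(\beta)=S(\beta)+f(q)-f(q').$$
The excess is nonnegative and additive under concatenation.

Call a sequence $\gamma_n:[-T_n,0]\to M$ *optimal for $y$* if the paths start at $x$, have speed $\lambda$, and satisfy $\gamma_n(0)\to y$ and $\mathcal E(\gamma_n)\to0$. By (2), the durations $T_n$ are then bounded.

**Lemma 1.** *Let $y\ne x$. Suppose that $f-h$ has a local minimum at $y$, where $h$ is smooth near $y$. Then there is a minimizer from $x$ to $y$ to which every optimal sequence for $y$ converges uniformly, after affine reparametrization on $[0,1]$.*

*Proof.* For a magnetic geodesic $\gamma$, write $p(t)=g(\dot\gamma(t),\cdot)-\alpha_{\gamma(t)}$ for its momentum. Let $\gamma:\mathbb R\to M$ be the magnetic geodesic with $\gamma(0)=y$ and $p(0)=dh_y$. Take an optimal sequence, and pass to a subsequence with $T_n\to T$. Since $y\neq x$, we have $T>0$.

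Cover the compact set $\gamma([-T,0])$ by the unit balls of finitely many charts. Choose these charts onto the ball of radius 2 in the model space $H$, with $g$, $g^{-1}$, $\alpha$ and their first two derivatives bounded. There is $r>0$ such that each metric ball $B(\gamma(t),r)$, $t\in[-T,0]$, lies in one of the unit balls. Put $\delta_0=r/(2\lambda+2|\dot\gamma(0)|)$.

Call $b\in(-T,0]$ *good* if:

* $\gamma_n\to\gamma$ uniformly on $[b,0]$, and $\mathcal E(\gamma|_{[b,0]})=0$;
* near $\gamma(b)$ there is a smooth function $h_b\le f$, equal to $f$ at $\gamma(b)$, whose differential there is $p(b)$.

The time $0$ is good. We claim that if $b$ is good and $\max(-T,b-\delta_0)<a<b$, then $a$ is good.

For large $n$, the restrictions of $\gamma_n$ and $\gamma$ to $[a,b]$ lie in one of the unit balls. We work in that chart and on that interval. Let $L(q,v)$ be the integrand of $S$. On the space $X=\{\zeta\in H^1([a,b],H):\zeta(a)=0\}$, normed by $\|\dot\zeta\|_{L^2}$, put
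$$J_n(\zeta)=S(\gamma_n+\zeta)+f(\gamma_n(a))-h_b\big(\gamma_n(b)+\zeta(b)\big).$$
On a fixed small ball in $X$ and for large $n$, we have $J_n(\zeta)\ge\mathcal E(\gamma_n+\zeta)\ge0$ and $\|D^2J_n\|\le C$. Also $J_n(0)\to0$, because $\mathcal E(\gamma_n|_{[a,b]})\to0$ and $\gamma_n(b)\to\gamma(b)$. Taylor's formula gives
$$\|DJ_n(0)\|\le J_n(0)/\varepsilon+C\varepsilon$$
for every small $\varepsilon>0$. Hence $DJ_n(0)\to0$.

Now $DJ_n(0)\zeta=\int_a^b\rho_n(\dot\zeta)\,dt$, where
$$\rho_n(t)=L_v(\gamma_n(t),\dot\gamma_n(t))+\int_t^bL_q(\gamma_n,\dot\gamma_n)\,d\tau-dh_b(\gamma_n(b)).$$
So $\rho_n\to0$ in $L^2$. The same expression formed with $\gamma$ vanishes, by the Euler–Lagrange equation. Subtract the two. The velocities are uniformly bounded, $L_v(q,v)=g_qv-\alpha_q$, and $L_q$ is Lipschitz for bounded $v$. Thus $e_n=\|\dot\gamma_n-\dot\gamma\|_H$ satisfies
$$e_n(t)\le C\Big(\|\rho_n(t)\|+\|\gamma_n(b)-\gamma(b)\|+\int_t^be_n\,d\tau\Big).$$
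Gronwall's inequality gives $\gamma_n\to\gamma$ in $H^1([a,b],H)$. In particular, $|\dot\gamma|=\lambda$ and $\mathcal E(\gamma|_{[a,b]})=0$.

For $z$ near $\gamma(a)$ put
$$\gamma^z(t)=\gamma(t)+\frac{b-t}{b-a}\,(z-\gamma(a)),\qquad h_a(z)=f(\gamma(b))-S(\gamma^z).$$
Then $f(z)-h_a(z)=\mathcal E(\gamma^z)\ge0$, with equality at $z=\gamma(a)$. The first variation formula gives $dh_a(\gamma(a))=p(a)$. This proves the claim.

Hence every time in $(-T,0]$ is good. All the curves are $\lambda$-Lipschitz, so $\gamma(-T)=x$ and the reparametrized subsequence converges uniformly to $\gamma|_{[-T,0]}$. This path has zero excess, so it is a minimizer.

Finally, $T$ depends on neither the sequence nor the subsequence. If two values $T<T'$ occurred, then $\gamma|_{[-T',-T]}$ would be a nonconstant loop of zero action, contradicting $\lambda>\lambda_*$. ∎

### Conclusion

We use the density theorem for proximal subgradients [CLSW, Chapter 1, Theorem 3.1]. It implies that a continuous function on an open subset of a Hilbert space is, at a dense set of points, locally touched from below by a continuous quadratic polynomial. So Lemma 1 applies to a dense set of points $y$.

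Let $P(y,\varepsilon)$ be the set of constant-speed paths $\gamma:[0,1]\to M$ with
$$\gamma(0)=x,\qquad d(\gamma(1),y)<\varepsilon,\qquad A(\gamma)<f(\gamma(1))+\varepsilon .$$
Let $U_k$ be the set of $y\ne x$ for which some $P(y,\varepsilon)$ has diameter less than $1/k$ in the uniform distance.

The set $U_k$ is open, because $P(y',\varepsilon/2)\subset P(y,\varepsilon)$ when $d(y,y')<\varepsilon/2$. It contains every point to which Lemma 1 applies. By Baire's theorem, $\bigcap_kU_k$ is a dense $G_\delta$.

Let $y\in\bigcap_kU_k$. A constant-speed minimizing sequence for $A$ from $x$ to $y$ is uniformly Cauchy and uniformly Lipschitz. Let $\gamma$ be its limit. Then $\ell(\gamma)\le\liminf\ell(\gamma_n)$. In charts, $\alpha_{\gamma_n}\to\alpha_\gamma$ uniformly and $\dot\gamma_n\rightharpoonup\dot\gamma$ in $L^2$, so $\int_{\gamma_n}\alpha\to\int_\gamma\alpha$. Hence $A(\gamma)=f(y)$, and $\gamma$ is a minimizer once it is given speed $\lambda$. It is unique because every minimizer, reparametrized on $[0,1]$, lies in every $P(y,\varepsilon)$. ∎

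## 3. Proof of Theorem B

Regard $H=L^2((0,1),\mathbb C)$ as a real Hilbert space with inner product $(\cdot,\cdot)$. The operator $(Jv)(r)=irv(r)$ is skew-adjoint and has norm 1. Give $G=H\times\mathbb R$ the product
$$(v,z)(v',z')=\big(v+v',\ z+z'-\tfrac12(Jv,v')\big).$$
The forms $dv$ and $\vartheta=dz-\frac12(Jv,dv)$ are right-invariant, and $d\vartheta\neq0$. We use the strong right-invariant metric $\|dv\|^2+\vartheta^2$. The group is $L^2$-regular, because prescribing $\dot v$ and $\vartheta(\dot\gamma)$ determines first $v$ and then $z$ by integration.

For $\alpha=b\vartheta$, the Euler–Lagrange equations say that $p=\vartheta(\dot\gamma)-b$ is constant and that $\ddot v=pJ\dot v$. Consider a solution starting at $e$, and let $w=\dot v(0)$. Then $\dot v(t)=e^{ptJ}w$. With $\operatorname{sinc}t=\sin t/t$, we have for $T>0$
$$|v(T)(r)|=T|w(r)|\,|\operatorname{sinc}(pTr/2)|,\qquad z(T)=(p+b)T+\tfrac12\int_0^T(Jv,\dot v)\,dt .$$

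Suppose that $v(T)=v_*$, where $v_*(r)=1-r$.

If $|pT|>2\pi$, the sinc factor vanishes at $r_0=2\pi/|pT|\in(0,1)$. Then $|w(r)|\ge c/|r-r_0|$ near $r_0$ for some $c>0$, contradicting $w\in L^2$. Hence $|pT|\le2\pi$, and
$$\operatorname{sinc}(pTr/2)\ge\operatorname{sinc}(\pi r)\ge1-r .$$
The last step is the inequality $\sin\pi r\ge\pi r(1-r)$. For $r\le\frac12$ it follows from $\sin t\ge t-t^3/6$, and for $r\ge\frac12$ by symmetry.

It follows that $T\|w\|\le1$. Since $\|v(t)\|\le t\|w\|$ and $b\ge0$,
$$z(T)\ge-2\pi-\tfrac14T^2\|w\|^2>-7 .$$
So $y=(v_*,-7)$ is never reached. ∎

## 4. Proof of Theorem C

First note that $\delta\gamma$ is well defined in $L^2$ without any regularity assumption. Right translations are isometries, so the translate to $e$ of a small vector $v\in T_xG$ is $\exp_e^{-1}(\exp_x(v)\,x^{-1})$, where $\exp$ is the Riemannian exponential. Hence the right trivialization $TG\to T_eG$ is continuous.

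We use the direct method, as in [BHM]. For $R>d(x,y)$, let $\mathcal P_R$ be the set of paths from $x$ to $y$ of length at most $R$. Take a sequence in $\mathcal P_R$, parametrized with constant speed on $[0,1]$. Then $\|\delta\gamma_n\|_{L^2}=\ell(\gamma_n)\le R$. By weak compactness and (W), there are a subsequence and a path $\gamma$ from $x$ to $y$ with
$$\ell(\gamma)\le\|\delta\gamma\|_{L^2}\le\liminf\ell(\gamma_n),\qquad \int_{\gamma_n}\alpha\to\int_\gamma\alpha .$$
Therefore $F_R=\sup_{\mathcal P_R}|\int_\gamma\alpha|$ is finite, and $A$ attains its minimum on $\mathcal P_R$.

If $\kappa>c(\alpha)$, then by (2) a minimizing sequence lies in some $\mathcal P_R$. This proves part 1.

For part 2, take $R=d(x,y)+2$ and $\lambda>2F_R$. Let $\gamma$ minimize $A$ on $\mathcal P_R$. Comparison with a path of length at most $R-1$ gives
$$\lambda\ell(\gamma)\le\lambda(R-1)+2F_R<\lambda R .$$
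So the length constraint is inactive. By (1), the parametrization of $\gamma$ with speed $\lambda$ is a local minimum of $S_\kappa$. It is therefore a magnetic geodesic of energy $\kappa$. ∎

## 5. Proof of Theorem D

### 5.1. A primitive satisfying (W)

Define 1-forms on $\mathcal D^s$ by
$$\theta_\phi(h)=\langle h\phi'\rangle,\qquad \eta_\phi(h)=\tfrac12\big\langle(\log\phi')'\,h'/\phi'\big\rangle .$$
They are smooth, because $\phi\mapsto w=\log\phi'$ is smooth into the Banach algebra $H^{s-1}\subset H^{1/2}$.

We have $\theta_\phi(u\circ\phi)=\langle u\rangle$, so $\theta$ is invariant and has norm 1. Direct differentiation gives $d\theta=\sigma_{0,1}$. Next, $\eta=\frac12\langle w'\,dw\rangle$ and $dw(u\circ\phi)=u'\circ\phi$. Hence
$$d\eta(u\circ\phi,v\circ\phi)=\langle(u'\circ\phi)'\,(v'\circ\phi)\rangle=\langle u''v'\rangle .$$
So $\alpha=a\eta+b\theta$ is a primitive of $\sigma_{a,b}$.

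We now check (W). The convergence of the flows is as in [BV].

By continuity of the metric, there is $r>0$ such that $\|u\circ\phi\|_s\le2\|u\|_s$ whenever $d(\mathrm{id},\phi)<r$. If $d(\mathrm{id},\phi)<jr$, then $\phi$ is a product of $j$ such elements, so $\|u\circ\phi\|_s\le2^j\|u\|_s$.

Let $\phi_n$ be paths with fixed endpoints, and suppose that $u_n=\dot\phi_n\circ\phi_n^{-1}\rightharpoonup u$ in $L^2([0,1],H^s)$. The paths stay in a metric ball, so $\phi_n-\mathrm{id}$ is bounded in $H^1([0,1],H^s)$.

The functions $w_n=\log\phi_n'$ satisfy $\partial_tw_n=u_n'\circ\phi_n$, so they are uniformly bounded. By Moser's composition estimate, $w_n(t)$ and $1/\phi_n'(t)$ are bounded in $H^{s-1}$. Since $\partial_tw_n=\dot\phi_n'/\phi_n'$, the sequence $w_n$ is bounded in $H^1([0,1],H^{s-1})$.

By the Rellich and Arzelà–Ascoli theorems, along a subsequence:

* $\phi_n-\mathrm{id}\to\phi-\mathrm{id}$ weakly in $H^1([0,1],H^s)$ and strongly in $C([0,1],C^1)$;
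* $w_n\to w=\log\phi'$ weakly in $H^1([0,1],H^{s-1})$ and strongly in $C([0,1],H^{1/2})$.

In particular, $\phi$ is a path in $\mathcal D^s$ with the same endpoints. Consider the identity
$$\phi_n(t,x)=\phi_n(0,x)+\int_0^tu_n(\tau,\phi_n(\tau,x))\,d\tau .$$
Replacing $\phi_n$ by $\phi$ in the integrand costs at most $\|u_n\|_{L^1C^1}\|\phi_n-\phi\|_\infty\to0$. Weak convergence of $u_n$ then gives $\dot\phi=u\circ\phi$.

The integrals of $\theta$ converge because they are bounded linear functionals of $u_n$. The integrals of $\eta$ equal $\frac12\int_0^1\langle w_n'\,\partial_tw_n\rangle\,dt$. They converge because $w_n'$ converges strongly in $L^2H^{-1/2}$ and $\partial_tw_n$ converges weakly in $L^2H^{1/2}$. This proves (W), and Theorem C gives part 1.

### 5.2. Invariant primitives

Suppose that $\sigma_{a,b}$ has an invariant primitive, equal to $\mu$ at the identity. For smooth $u,v$, the vector fields $\phi\mapsto u\circ\phi$ and $\phi\mapsto v\circ\phi$ are smooth, with bracket $(uv'-vu')\circ\phi$. Hence
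$$\sigma_{a,b}(u,v)=-\mu(uv'-vu').$$
Taking $u=\cos kx$ and $v=\sin kx$ gives $\mu(1)=ak^2/2+b$ for every $k\ge1$.

This is impossible if $a\ne0$. If $a=0$, it gives $\|\mu\|\ge|b|$, with equality for the primitive $b\theta$. Both claims about $c_{\rm inv}$ follow.

### 5.3. The exact value $\lambda_*(\theta)=\sqrt{1-1/K}$

*Upper bound.* For every $p\in\mathbb R$, Cauchy–Schwarz applied to the Fourier series gives
$$\Big|\langle u\rangle-\frac{u(p)}K\Big|^2\le\Big[\Big(1-\frac1K\Big)^2+\frac{K-1}{K^2}\Big]\|u\|_s^2=\Big(1-\frac1K\Big)\|u\|_s^2 .$$
The form $\theta-K^{-1}d\langle\phi-\mathrm{id}\rangle$ takes the value $\langle u\rangle-K^{-1}\langle u\circ\phi\rangle$ on $u\circ\phi$. Setting $p=\phi(x)$ and averaging in $x$ shows that its norm is at most $\sqrt{1-1/K}$.

*Lower bound.* Put
$$u_N(x)=1-K^{-1}\sum_{|k|\le N}(1+k^2)^{-s}e^{ikx}.$$
These functions are positive and uniformly Lipschitz, and $u_N(0)\to0$. Hence $T_N=\int_0^{2\pi}dx/u_N\to\infty$. Also $\langle u_N\rangle=1-1/K$ and $\|u_N\|_s^2\le1-1/K$.

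At time $T_N$ the flow of $u_N$ is translation by $2\pi$. Close this path by returning to the identity through translations. For large $N$, the resulting loop gives
$$\lambda_*(\theta)\ge\frac{T_N(1-1/K)-2\pi}{T_N\sqrt{1-1/K}+2\pi}\longrightarrow\sqrt{1-1/K}.$$
This completes part 2. Since $\alpha=a(\eta-\theta/2)+(b+a/2)\theta$ and $\lambda_*$ is a seminorm, part 3 follows from Propositions 2 and 3 below.

### 5.4. Finiteness for $s>2$

**Proposition 2.** *If $s>2$, then $\lambda_*(\eta-\theta/2)^2\le6/(1-4^{2-s})$.*

The proof uses the classical map from $\mathrm{Diff}(S^1)$ to the infinite Siegel disc [S, TT]. The idea of extracting a bounded primitive from a bounded-domain realization comes from McMullen's work on Teichmüller space [Mc].

*Proof.* **Step 1: a contraction attached to $\phi$.** Let $V$ be the space of complex $H^{1/2}$ functions modulo constants, with orthonormal basis $e_k=e^{ikx}/\sqrt{|k|}$, $k\ne0$. Split $V=V_+\oplus V_-$ by the sign of $k$. Let $P_\pm$ be the projections and put $\Sigma=P_+-P_-$.

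For smooth $\phi$, the operator $Cf=f\circ\phi$ is bounded and invertible on $V$. It preserves the Hermitian form $(\Sigma f_1,f_2)_V=-i\langle f_1'\bar f_2\rangle$. Thus $C^*\Sigma C=\Sigma=C\Sigma C^*$.

Let $R=P_-C|_{V_+}$ and $U=P_-C|_{V_-}$. The last identities give $U^*U\ge1$ and $UU^*=1+RR^*$. So $U$ is invertible, and we may set
$$Z=-U^{-1}R:V_+\to V_- .$$
Since $ZZ^*=1-(U^*U)^{-1}$, we have $\|Z\|\le1$.

**Step 2: regularity.** Let $\phi$ depend smoothly on two parameters. Call a family of operators *smoothing* if its matrix entries, and all their parameter derivatives, decay faster than any power of the indices, locally uniformly. Equivalently, the family has an integral kernel that is jointly smooth in all variables.

The entries of $R$ are $\sqrt{m/n}\,\langle e^{i(n\phi(x)+mx)}\rangle$ with $m,n>0$. The normalized phase $(n\phi+mx)/(m+n)$ has derivative bounded below and higher derivatives bounded, uniformly in $m,n$. Repeated integration by parts shows that $R$ is smoothing. Next,
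$$Z=-U^*(1+RR^*)^{-1}R=-U^*\big(R-R\,[R^*(1+RR^*)^{-1}]\,R\big).$$
The term in square brackets is a norm-smooth family of bounded operators, so the factor following $U^*$ is smoothing. The operator $U^*=P_-C^{-1}|_{V_-}$ preserves smooth kernels. Hence $Z$ is smoothing.

**Step 3: a primitive.** For $j=1,2$, let $u_j=\partial_j\phi\circ\phi^{-1}$ and
$$D_j=u_j\partial_x=\begin{pmatrix}X_j&B_j\\ \Gamma_j&Y_j\end{pmatrix}\quad\text{on }V_+\oplus V_- .$$
The $(m,n)$ entry of $u\partial_x$ is $i\operatorname{sgn}(n)\sqrt{|mn|}\,\hat u_{m-n}$. So $B_j$ and $\Gamma_j$ are smoothing, while $X_j$ and $Y_j$ have polynomially bounded entries. All traces below are therefore absolutely convergent sums. They may be differentiated termwise and permuted cyclically.

On smooth functions, $\partial_jC=CD_j$. Equality of mixed partial derivatives gives $\partial_1D_2-\partial_2D_1=D_2D_1-D_1D_2$, and hence
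$$\partial_1B_2-\partial_2B_1=X_2B_1+B_2Y_1-X_1B_2-B_1Y_2. \tag{3}$$
We also have $\partial_jR=RX_j+U\Gamma_j$ and $\partial_jU=RB_j+UY_j$. Differentiating $UZ=-R$ gives the Riccati equation
$$\partial_jZ=ZX_j-Y_jZ+ZB_jZ-\Gamma_j. \tag{4}$$

Define a 1-form on the parameter space by $\beta(\partial_j)=6i\operatorname{tr}(B_jZ)$. Insert (3) and (4) in $d\beta$. Every term containing $Z$ cancels, by cyclicity of the trace. Write $u=u_1$ and $v=u_2$. Using $\sum_{m=1}^{k-1}m(k-m)=(k^3-k)/6$, we obtain
$$d\beta(\partial_1,\partial_2)=6i\operatorname{tr}(B_1\Gamma_2-B_2\Gamma_1)=i\sum_{k\in\mathbb Z}(k^3-k)\hat u_k\hat v_{-k}=\langle u''v'\rangle-\langle u'v\rangle .$$
Thus $d\beta$ is the pullback of $d(\eta-\theta/2)$.

**Step 4: the bound.** Let $B$ be the upper right block of $u\partial_x$, with $u$ real. Its entries are $-i\sqrt{mn}\,\hat u_{m+n}$ for $m,n>0$. For $j\geq0$, let $B^{(j)}$ be the part of $B$ with $m+n\in I_j=(2^j,2^{j+1}]$. It has rank at most $2^{j+1}$.

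The square of the trace norm is at most the rank times the square of the Hilbert–Schmidt norm. Therefore
$$\|B^{(j)}\|_{\rm tr}^2\le2^{j+1}\sum_{k\in I_j}\frac{k^3}{6}|\hat u_k|^2\le\frac{4^{-j(s-2)}}3\sum_{k\in I_j}k^{2s}|\hat u_k|^2 .$$
Sum over $j$ using Cauchy–Schwarz and $\sum_{k>0}k^{2s}|\hat u_k|^2\le\frac12\|u\|_s^2$. Since $\|Z\|\le1$,
$$|6\operatorname{tr}(BZ)|^2\le36\,\|B\|_{\rm tr}^2\le\frac{6}{1-4^{2-s}}\,\|u\|_s^2. \tag{5}$$

Now let $\gamma$ be a loop that is smooth in $(t,x)$. Apply Stokes' theorem to the family $(1-\tau)\,\mathrm{id}+\tau\gamma(t)$. By Step 3 and (5),
$$\Big|\int_\gamma(\eta-\theta/2)\Big|=\Big|\int_\gamma\beta\Big|\le\sqrt{\frac6{1-4^{2-s}}}\ \ell(\gamma).$$
Mollification approximates any loop by such loops in the $H^1(S^1,H^s)$ topology. Length and the integral of $\eta-\theta/2$ are continuous in that topology, so the bound holds for all loops. ∎

### 5.5. Infiniteness for $s\le2$

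**Proposition 3.** *If $3/2<s\le2$, then $\lambda_*(\eta)=\infty$.*

We superpose $j$ travelling waves at widely separated scales. The flux per unit time grows at least like $j$, and the speed at most like $\sqrt j$.

*Proof.* Consider smooth families $\psi(t,\cdot)\in\mathcal D^s$ that are periodic in $t$, with a period in $2\pi\mathbb N$. Compositions and inverses are taken in $x$. Put $w=\log\psi_x$ and $u_\psi=\psi_t\circ\psi^{-1}$. Let $F(\psi)$ be the time average of $\langle w_xw_t\rangle$, and let $Q(\psi)$ be the time average of $\|u_\psi\|_{H^2}^2$, where $\|\cdot\|_{H^2}$ is the norm $\|\cdot\|_s$ with $s=2$.

Since $\|\cdot\|_s\le\|\cdot\|_{H^2}$, we have
$$\lambda_*(\eta)\ge \frac{F(\psi)}{2\sqrt{Q(\psi)}}\qquad\text{whenever }F(\psi)>0. \tag{6}$$

We claim that there is an absolute constant $c_1>0$ such that every $\psi$ admits a family $\phi$ of the same kind with
$$F(\phi)\ge F(\psi)+c_1,\qquad Q(\phi)\le Q(\psi)+17. \tag{7}$$
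Start from a constant loop and apply (7) $j$ times. Then (6) gives $\lambda_*(\eta)\ge c_1\sqrt{j/68}$ for every $j$, which proves the proposition.

**Construction.** Replacing $\psi$ by $\psi\circ\rho$, for a fixed smooth $\rho\in\mathcal D^s$, does not change $Q$. It changes $\langle w_xw_t\rangle$ only by the time derivative of a periodic function, so it does not change $F$. The time average of $\psi$ is a smooth element of $\mathcal D^s$. Taking $\rho$ to be its inverse, we may assume that this average is the identity.

Then $\Theta(t,x)=\int_0^t\psi_x(\tau,x)\,d\tau$ equals $t$ plus a function periodic in both variables. For a large integer $N$ put
$$h(y)=\tfrac12\sin y,\qquad y=Nx+\frac{\Theta}{N},\qquad \chi=x+\frac{h(y)}N,\qquad \phi=\psi\circ\chi .$$
This is a family of diffeomorphisms, periodic with $N$ times the period of $\psi$.

All error terms below are uniform in $(t,x)$ as $N\to\infty$ with $\psi$ fixed. The function $h$ and its derivatives are evaluated at $y$. With $k=\log\chi_x$ and $q=h''/(1+h')$, differentiation gives
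$$\chi_t=N^{-2}h'\psi_x,\qquad \chi_x=1+h'+O(N^{-2}),$$
$$k_x=Nq+O(N^{-1}),\qquad k_t=N^{-1}q\,\psi_x+O(N^{-2}).$$

**Flux.** Since $\log\phi_x=w\circ\chi+k$,
$$(\log\phi_x)_x(\log\phi_x)_t=\big((w_xw_t)\circ\chi\big)\chi_x+k_x\,(w_t\circ\chi)+q^2\psi_x+O(N^{-1}).$$
We take the spatial mean of each term. We use that $\langle f_1(N\,\cdot+\tau)f_2\rangle\to\langle f_1\rangle\langle f_2\rangle$ for a fixed continuous periodic $f_1$, uniformly in $\tau$ and for $f_2$ bounded in $C^1$. This applies because $y=Nx+t/N+O(N^{-1})$.

* The first term has mean $\langle w_xw_t\rangle$.
* The second has mean $-\langle k\chi_x\,(w_{tx}\circ\chi)\rangle$. This tends to $-\langle(1+h')\log(1+h')\rangle\langle w_{tx}\rangle=0$.
* The mean of the third tends to $\langle q^2\rangle\langle\psi_x\rangle=\langle q^2\rangle>0$.

In these limits, functions of $h$ are averaged over $y$. So the first inequality in (7) holds for large $N$, with $c_1=\langle q^2\rangle/2$.

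**Energy.** We have $u_\phi=u_\psi+v$, where $W=v\circ\phi=(\psi_x\circ\chi)\chi_t$. Differentiation gives
$$W=O(N^{-2}),\qquad W_x=N^{-1}\psi_x^2h''+O(N^{-2}),\qquad W_{xx}=\psi_x^2h'''+O(N^{-1}),$$
$$\phi_x=\psi_x(1+h')+O(N^{-1}),\qquad \phi_{xx}=N\psi_xh''+O(1).$$
Thus $v=O(N^{-2})$ and $v_x=O(N^{-1})$. In the second derivative all factors of $\psi_x$ cancel, which is the reason for the choice of $\Theta$:
$$v_{xx}\circ\phi=\frac{W_{xx}}{\phi_x^2}-\frac{W_x\phi_{xx}}{\phi_x^3}=\frac{h'''}{(1+h')^2}-\frac{(h'')^2}{(1+h')^3}+O(N^{-1}).$$
The main term has modulus at most 4, so $\|v\|_{H^2}^2\le16+o(1)$. The $H^2$ inner product of $v$ and $u_\psi$ is $\langle v\,(1-\partial_x^2)^2u_\psi\rangle=O(N^{-2})$. This gives the second inequality in (7) for large $N$. ∎

This completes the proof of Theorem D.
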